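\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Small Cores under Arbitrary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the size of the core in many-to-one matching markets with arbitrary student lists and arbitrary school priorities. The only randomness is that each student drops out independently with probability $\delta$. Suppose that every school has at least $K$ seats and every list has at most $L$ entries, and put $\sigma=\sqrt{L/(\delta K)}$. We prove that the expected number of stable partners of any student, beyond the first, is at most $\sigma$, whatever the numbers of schools and students. The bound is tight. For $\delta\le1/2$ and $L\ge2$, the worst-case average of this number is $\Theta(\min\{L,\sigma\})$, and the worst-case fraction of students with several stable partners is $\Theta(\min\{1,\sigma\})$. Hence the core is small for all preferences exactly when $\delta K/L\to\infty$. Even with longer lists, a student's best and worst stable partners differ by only $O(\sqrt{\log L/(\delta K)})$ in expected utility. The upper bounds rest on an exact identity: the school-optimal cutoffs after dropouts have the same law as the school-optimal cutoffs of the whole population under independent negative binomial capacities.
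\end{abstract}

\section{Introduction}

A matching market can have many stable matchings~\cite{gs}. When it does, the designer must decide which side to favor, and some participants can gain by misreporting. In practice the decision seems to matter very little. Roth and Peranson~\cite{rp} found that in the American residency match only about one applicant in a thousand was affected by which side proposes. The set of stable matchings is called the \emph{core}, and explaining why it is so small has been a central goal of the theory of large markets.

The known explanations restrict preferences. Immorlica and Mahdian~\cite{im} and Kojima and Pathak~\cite{kp} take short lists sampled from a popularity distribution. Ashlagi, Kanoria and Leshno~\cite{akl} take uniformly random lists and show that one extra agent collapses the core. Azevedo and Leshno~\cite{al} allow correlated types, but they fix the number of schools and require the limit market to have a unique stable matching.

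Ashlagi, Kanoria and Leshno suggested that any matching market is likely to have a small core. To our knowledge, it has remained open when this holds for arbitrary preferences. Some source of chance is needed, since in a cyclic market with as many students as seats every listed school is a stable partner. We use a mild one, in the spirit of smoothed analysis~\cite{st}, and ask:
\begin{quote}
\emph{If preferences are arbitrary and only participation is random, how large can the core be?}
\end{quote}

Our method comes from fair division. Wu~\cite{wu} studies the least subsidies that make a random assignment envy-free. These payments are determined by a forest of tight constraints. Wu replaces them by \emph{choice shares}, the probabilities with which a fresh agent would pick each good, and finds that the law of the shares does not depend on the value distribution. We carry this idea to markets without money. Admission cutoffs take the place of payments, and the marginal students of the schools form the forest. The share of a school becomes the number of students in the whole population who would pick it.

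\paragraph{Our contributions.}
Let each student drop out independently with probability $\delta$. We first show that, for every preference profile, dropouts act on the school-optimal cutoffs exactly as independent random capacities do (Theorem~\ref{thm:law}). We then determine the worst-case size of the core up to constant factors, both by the number of stable partners and by the fraction of students who have more than one (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The suggestion of~\cite{akl} thus holds for all preferences when the number of dropouts per school is large compared with the list length, and fails for some preferences otherwise. In terms of utility it holds far beyond this threshold (Theorem~\ref{thm:utility}). Table~\ref{tab} collects the bounds.

\begin{table}[htbp]
\caption{Worst case over all markets with capacities at least $K$ and lists of length at most $L$. Here $\sigma=\sqrt{L/(\delta K)}$, $L\ge2$ and $0<\delta\le1/2$.}
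\label{tab}
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Measure & No dropouts & Dropout probability $\delta$\\
\hline
Extra stable partners per student & $L-1$ & $\Theta(\min\{L,\sigma\})$ (Thms.~\ref{thm:upper}, \ref{thm:lower})\\
\hline
Fraction with several partners & $1$ & $\Theta(\min\{1,\sigma\})$ (Thms.~\ref{thm:upper}, \ref{thm:lower})\\
\hline
Utility gap, best to worst & $1$ & $O(\sqrt{\log L/(\delta K)})$ (Thm.~\ref{thm:utility})\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}

The paper draws on work about cores of large markets and on exact laws for random prices.

\paragraph{Cores of large markets.}
In a balanced marriage market with uniformly random lists, an agent has logarithmically many stable partners~\cite{kmp}. Besides the models mentioned above, small cores are known under strongly correlated preferences~\cite{gmm} and, in terms of utility, under common and private values~\cite{lee}. Localized preferences can produce large cores~\cite{ry}. These results concern particular random models with unit or bounded capacities. They can be much stronger than ours on those models, but they do not apply to arbitrary profiles.

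For large capacities, Azevedo and Leshno~\cite{al} prove convergence to a continuum market, and Arnosti~\cite{arn} refines that approximation for finite capacities. Azevedo and Budish~\cite{ab} prove approximate strategy-proofness for a fixed finite set of i.i.d.\ types, with constants that depend on the distribution. Closest in spirit is the work of Kannan, Morgenstern, Roth and Wu~\cite{kmrw}. They also treat worst-case preferences and large capacities. They add artificial noise to obtain a differentially private mechanism whose output is approximately stable. Our results concern the exactly stable matchings, and the noise is supplied by participation itself.

\paragraph{Exact laws for random prices.}
Wu~\cite{wu} derives the law of the choice shares from a cancellation between a matrix--tree determinant and a Jacobian. Xu~\cite{xu} proves a Dirichlet law for general assignment costs by a bijection between subsets of agents and vectors of counts. Both results need transferable utility. In place of the Jacobian we also use a counting statement: each capacity vector has exactly one forest. Summing over configurations defined by a few sampled elements is the method of Clarkson and Shor~\cite{cs}. Our deterministic lemmas are versions of known facts about cutoffs~\cite{al}, rotations~\cite{il} and menus~\cite{ght}, and we prove them in the form we need.

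\section{Preliminaries}

A market has a finite set $S$ of schools and a finite population $U$ of students. School $s$ has an integer capacity $k_s\ge1$. We write $k(A)=\sum_{s\in A}k_s$, and $e_s$ for the unit vector at $s$. Each student has a strictly ordered list of acceptable schools. Each school gives distinct positive \emph{scores} to the students who list it. If a school finds a student unacceptable, we delete it from her list.

For $X\subseteq U$, a \emph{matching} of $(X,k)$ assigns each student of $X$ to a listed school or to $\varnothing$, within the capacities. It is \emph{stable} if no student prefers a listed school that has a free seat or holds a student with a lower score. Stable matchings always exist~\cite{gs}. A \emph{stable partner} of $i\in X$ is anything she is assigned in some stable matching, possibly $\varnothing$. Let $R_i$ be the number of her stable partners minus one, and set $R_i=0$ if $i\notin X$.

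A \emph{cutoff vector} is a vector $c\in[0,\infty)^S$. A student \emph{clears} a listed school $s$ if her score there is at least $c_s$. Her \emph{choice} $\ch_i(c)$ is the best school she clears, or $\varnothing$ if there is none. Let $N_s(c,X)$ be the number of students in $X$ who choose $s$. The vector $c$ is \emph{clearing} for $(X,k)$ if $N_s(c,X)\le k_s$ for all $s$, with equality whenever $c_s>0$.

The following correspondence is immediate from the definitions~\cite{al}. The choices at a clearing vector form a stable matching. Conversely, a stable matching consists of the choices at its \emph{canonical} clearing vector, which equals the lowest admitted score at each full school and zero elsewhere. There is a coordinatewise largest clearing vector $C(X,k)$, as Lemma~\ref{lem:forest} reproves. It gives the school-optimal stable matching, in which every student has her worst stable partner.

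Fix $\delta\in(0,1)$ and put $p=1-\delta$. In the \emph{dropout model}, $X$ contains each student of $U$ independently with probability $p$. Let $\Gamma=(\Gamma_s)_{s\in S}$ have independent coordinates, where $\Gamma_s$ is the number of Bernoulli$(p)$ trials up to and including the $k_s$-th success. Thus $\Pr(\Gamma_s=n)=g_{k_s}(n)$, where
\[
 g_j(n)=\binom{n-1}{j-1}p^j\delta^{\,n-j}\qquad(n\ge j).
\]
Define
\begin{equation}\label{eq:eta}
 \eta_s=\frac{p\Gamma_s-k_s}{\delta k_s},\qquad\text{so that}\qquad
 \E\eta_s=0,\quad \E\eta_s^2=\frac1{\delta k_s}.
\end{equation}
Logarithms are natural. Complete proofs are given in Appendices~\ref{app:a} and~\ref{app:b}.

\section{Cutoffs under dropouts}\label{sec:law}

Dropouts disturb the demand for different schools in a dependent way, because a student who leaves one school frees a seat for a student from another. The next theorem shows that the net effect is nevertheless that of independent noise in the capacities.

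\begin{theorem}\label{thm:law}
For every market in the dropout model, $C(X,k)$ and $C(U,\Gamma)$ have the same distribution.
\end{theorem}

The proof describes $C(X,k)$ through one student per school. Suppose that every positive coordinate $c_s$ is the score at $s$ of a student $m_s\in U$ with $\ch_{m_s}(c)=s$. We call $m_s$ the \emph{marginal student} of $s$. She is determined by $c$, and distinct schools have distinct marginal students. Let $\nx(s)$ be the best school below $s$ on her list that she clears, or $\varnothing$ if there is none.

We call $c$ a \emph{forest vector} if it has marginal students in this sense and the arrows $s\to\nx(s)$, for $c_s>0$, contain no directed cycle. A forest vector \emph{fits} $(X,k)$ if
\[
 m_s\in X\ \text{ and }\ N_s(c,X)=k_s\quad\text{when }c_s>0,
 \qquad
 N_s(c,X)<k_s\quad\text{when }c_s=0.
\]
Being a forest vector does not depend on $X$ or $k$. The first lemma compares two cutoff vectors.

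\begin{lemma}\label{lem:compare}
Let $c,c'$ be cutoff vectors and $A=\{s:c'_s>c_s\}$.
\begin{enumerate}
\item[(a)] Every student who chooses a school of $A$ at $c'$ also chooses a school of $A$ at $c$.
\item[(b)] If $c$ is a forest vector that fits $(X,k)$ and $A\neq\varnothing$, then fewer than $k(A)$ students of $X$ choose a school of $A$ at $c'$.
\end{enumerate}
\end{lemma}

The second lemma identifies the school-optimal cutoffs.

\begin{lemma}\label{lem:forest}
For every $X\subseteq U$ and every capacity vector $k$, exactly one forest vector fits $(X,k)$. It is the largest clearing vector $C(X,k)$. Moreover, $C(X,k')\le C(X,k)$ whenever $k'\ge k$.
\end{lemma}

\paragraph{Proof overview.}
Fix a forest vector $c$. The students of $U$ who choose different schools form disjoint groups, so the event that $c$ fits $(X,k)$ splits into independent events, one for each school. The event for school $s$ has the same probability as the condition on $\Gamma_s$ that makes $c$ fit $(U,\Gamma)$. Lemma~\ref{lem:forest} turns this equality into Theorem~\ref{thm:law}.

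\begin{remark}
At a full school, the number of students of $U$ who choose it at $C(U,\Gamma)$ is exactly $\Gamma_s$. As $p\to0$, the variable $p\Gamma_s$ converges to a $\mathrm{Gamma}(k_s,1)$ variable, which is exponential for unit capacity. This is the counterpart of the exponential representation of choice shares in~\cite{wu}.
\end{remark}

\section{The size of the core}\label{sec:core}

Our main result bounds the number of stable partners of each student. It involves only the capacities of the schools on her own list.

\begin{theorem}\label{thm:upper}
In the dropout model, every student $i$ with list $s_1,\dots,s_L$ satisfies
\[
 \Pr(R_i\ge1)\le\E R_i\le\Bigl(\sum_{r=1}^L\frac1{\delta k_{s_r}}\Bigr)^{1/2}.
\]
In particular, $\E R_i\le\sqrt{L/(\delta K)}$ if these capacities are at least $K$.
\end{theorem}

\subsection{Counting stable partners}

Each stable partner other than the worst can be detected by adding one seat.

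\begin{lemma}\label{lem:seat}
If school $s$ is a stable partner of $i$ in $(X,k)$, then $i$ clears $s$ at $C(X,k+e_s)$.
\end{lemma}

\paragraph{Proof overview.}
If $s_r$ is a stable partner of $i$ but not her worst, then an extra seat at $s_r$ moves her school-optimal choice into the top $r$ places of her list. By Theorem~\ref{thm:law}, adding this seat amounts to reweighting the law of $\Gamma$ by $1+\eta_{s_r}$. Summing over $r$ leaves a partial sum of independent centered variables, which a maximal inequality controls.

Since the profile is arbitrary, the theorem also applies to random preferences with any joint law, provided that the dropouts are independent of them. One consequence needs no dropouts at all.

\begin{corollary}\label{cor:poisson}
Let a $\mathrm{Poisson}(\lambda)$ number of students have i.i.d.\ lists and scores, drawn from any distribution with lists of length at most $L$ and almost surely no ties. If all capacities are at least $K$, then $\E\sum_iR_i\le3\lambda\sqrt{L/K}$.
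\end{corollary}

The number of schools may grow arbitrarily here, and no uniqueness assumption on a limit market is needed.

\begin{remark}
In a mechanism that always returns a stable matching, a student cannot obtain more than her best stable partner by misreporting alone~\cite{dgs}. Theorem~\ref{thm:upper} therefore also bounds the probability that she has a profitable misreport, even if she knows all other reports.
\end{remark}

\subsection{Matching lower bounds}

Both quantities in Theorem~\ref{thm:upper} can be as large as that theorem and the trivial bounds allow, even on average over the population.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $K\ge1$, $L\ge2$, $0<\delta\le1/2$ and $\sigma=\sqrt{L/(\delta K)}$. Among markets with all capacities equal to $K$ and lists of length at most $L$,
\begin{enumerate}
\item[(a)] some market has $\sum_{i\in U}\E R_i\ge c_0|U|\min\{L,\sigma\}$;
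\item[(b)] some market has $\sum_{i\in U}\Pr(R_i\ge1)\ge c_0|U|\min\{1,\sigma\}$.
\end{enumerate}
\end{theorem}

The \emph{ring market} places $L$ schools of capacity $K$ at the integer points of the circle $\mathbb R/L\mathbb Z$. It has $\lfloor LK/p\rfloor$ \emph{regular} students, equally spaced at irrational positions. A regular student lists all schools in the order she meets them when moving in the positive direction. Her score at a school is the distance she travels to reach it. The \emph{gated} ring market has $L-2$ further students, who list only school $0$ and have scores $1,\dots,L-2$.

Let $N$ be the number of participating regular students. Let $Z(t)$ be the number of participating gate students with score at least $t$, which is zero if there is no gate. Participation is \emph{$a$-even} if every half-open arc of length $y\le L$ contains between $K(y-a)$ and $K(y+a)$ participating regular students.

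\begin{lemma}\label{lem:ring}
Suppose that participation is $a$-even and $a\le t<t'\le L-1-a$. Suppose also that $Z(t)=Z(t')=Z<K$ and $N+Z=LK$. Let $D$ be the number of participating regular students in the arc $(-t',-t]$. Then $\sum_iR_i\ge LD$. If $D\le K-Z$, then at least $LD$ students have $R_i\ge1$.
\end{lemma}

\paragraph{Proof overview.}
When the participants exactly fill the seats, the blocks of students assigned to the schools can slide around the ring. Without a gate this has probability of order $1/\sqrt{\delta LK}$, and students then have order $L$ stable partners on average. With a gate, about $L$ values of $N$ allow an exact fit, and each allows a slide by a constant fraction of a block.

\begin{remark}
Take $K=1$, with $n$ schools and $O(n)$ students. Without dropouts there can be $n^2$ stable pairs. For $1/n\le\delta\le1/2$, Theorem~\ref{thm:upper} and the markets of Theorem~\ref{thm:lower}(a) show that the worst-case expected number is $\Theta(n^{3/2}/\sqrt\delta)$.
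\end{remark}

\subsection{Long lists}

When $L$ exceeds $\delta K$, many students may have several stable partners. These partners are still almost equally good in expectation, unless the list is exponentially long.

\begin{theorem}\label{thm:utility}
Let student $i$ list $s_1,\dots,s_L$, all of capacity at least $K$, and let $1\ge v(s_1)\ge\dots\ge v(s_L)\ge v(\varnothing)=0$. In the dropout model, her best and worst stable partners satisfy
\[
 \E\bigl[v(\mathrm{best})-v(\mathrm{worst})\bigm| i\in X\bigr]\le8\sqrt{\frac{\log(L+1)}{\delta K}}.
\]
\end{theorem}

The proof locates both partners in the market without $i$. Part (a) of the next lemma is one half of the description of menus in~\cite{ght}.

\begin{lemma}\label{lem:out}
Let $Y\subseteq U\setminus\{i\}$.
\begin{enumerate}
\item[(a)] If school $s$ is a stable partner of $i$ in $(Y\cup\{i\},k)$, then $i$ clears $s$ at $C(Y,k)$.
\item[(b)] If $k_s\ge2$ and $\ch_i(C(Y,k-e_s))=s$, then $s$ is her worst stable partner in $(Y\cup\{i\},k)$.
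\end{enumerate}
\end{lemma}

\paragraph{Proof sketch.}
By Lemma~\ref{lem:out}, it suffices to compare the probability that $i$ chooses $s$ under capacities $k$ and under $k-e_s$. Theorem~\ref{thm:law} expresses the difference through $\eta_s$. She chooses only one school, so the total error is governed by the maximum of $L$ such variables rather than by their sum.

\section{Conclusion}

We determined how large the core can be when preferences are arbitrary and students drop out independently. The answer depends on the ratio $L/(\delta K)$ between the list length and the number of dropouts per school. When this ratio is small, almost all students have a unique stable partner in every market. When it is not, some markets have large cores, although the effect on expected utility stays small while $\delta K\gg\log L$.

We do not know whether the factor $\log(L+1)$ in Theorem~\ref{thm:utility} is necessary. It would also be useful to extend Theorem~\ref{thm:law} to schools with reserves or other substitutable choice rules, where a single cutoff no longer describes admission.

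\begin{thebibliography}{99}
\bibitem{arn} Arnosti, N.: A continuum model of stable matching with finite capacities. In: EC (2022)
\bibitem{akl} Ashlagi, I., Kanoria, Y., Leshno, J.D.: Unbalanced random matching markets: The stark effect of competition. J. Polit. Econ. 125(1), 69--98 (2017)
\bibitem{ab} Azevedo, E.M., Budish, E.: Strategy-proofness in the large. Rev. Econ. Stud. 86(1), 81--116 (2019)
\bibitem{al} Azevedo, E.M., Leshno, J.D.: A supply and demand framework for two-sided matching markets. J. Polit. Econ. 124(5), 1235--1268 (2016)
\bibitem{cs} Clarkson, K.L., Shor, P.W.: Applications of random sampling in computational geometry, II. Discrete Comput. Geom. 4, 387--421 (1989)
\bibitem{dgs} Demange, G., Gale, D., Sotomayor, M.: A further note on the stable matching problem. Discrete Appl. Math. 16, 217--222 (1987)
\bibitem{ds} Dubins, L.E., Schwarz, G.: A sharp inequality for sub-martingales and stopping-times. Ast\'erisque 157--158, 129--145 (1988)
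\bibitem{gs} Gale, D., Shapley, L.S.: College admissions and the stability of marriage. Amer. Math. Monthly 69(1), 9--15 (1962)
\bibitem{gmm} Gimbert, H., Mathieu, C., Mauras, S.: Two-sided matching markets with strongly correlated preferences. In: FCT (2021)
\bibitem{ght} Gonczarowski, Y.A., Heffetz, O., Thomas, C.: Strategyproofness-exposing mechanism descriptions. In: EC (2023)
\bibitem{im} Immorlica, N., Mahdian, M.: Marriage, honesty, and stability. In: SODA (2005)
\bibitem{il} Irving, R.W., Leather, P.: The complexity of counting stable marriages. SIAM J. Comput. 15(3), 655--667 (1986)
\bibitem{kmrw} Kannan, S., Morgenstern, J., Roth, A., Wu, Z.S.: Approximately stable, school optimal, and student-truthful many-to-one matchings (via differential privacy). In: SODA (2015)
\bibitem{kmp} Knuth, D.E., Motwani, R., Pittel, B.: Stable husbands. Random Struct. Algorithms 1(1), 1--14 (1990)
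\bibitem{kp} Kojima, F., Pathak, P.A.: Incentives and stability in large two-sided matching markets. Amer. Econ. Rev. 99(3), 608--627 (2009)
\bibitem{lee} Lee, S.: Incentive compatibility of large centralized matching markets. Rev. Econ. Stud. 84(1), 444--463 (2017)
\bibitem{ry} Rheingans-Yoo, R.: Large random matching markets with localized preference structures can exhibit large cores. Games Econ. Behav. (2024)
\bibitem{rp} Roth, A.E., Peranson, E.: The redesign of the matching market for American physicians: Some engineering aspects of economic design. Amer. Econ. Rev. 89(4), 748--780 (1999)
\bibitem{st} Spielman, D.A., Teng, S.-H.: Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. J. ACM 51(3), 385--463 (2004)
\bibitem{wu} Wu, Z.: Asymptotic subsidies for envy-free allocation. arXiv preprint (October 2026)
\bibitem{xu} Xu, Y.: Random matching between distinct distributions in two dimensions. arXiv:2610.40509 (2026)
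\end{thebibliography}

\appendix

\section{Missing Proofs of Section~\ref{sec:law}}\label{app:a}

We prove the two deterministic lemmas first and then the identity.

\begin{proof}[Lemma~\ref{lem:compare}]
(a) Suppose that a student chooses $s\in A$ at $c'$. She clears $s$ at $c$, so at $c$ she chooses either $s$ or a school $s'$ that she prefers. In the second case she clears $s'$ at $c$ but not at $c'$, so $s'\in A$.

(b) If $c_s=0$ for some $s\in A$, then fewer than $k(A)$ students of $X$ choose in $A$ at $c$, and (a) finishes the proof.

Otherwise exactly $k(A)$ students of $X$ choose in $A$ at $c$, and every school of $A$ has a marginal student in $X$. The arrows contain no cycle, so some $s\in A$ has $\nx(s)\notin A$. By (a), it is enough to show that $m_s$ does not choose in $A$ at $c'$.

Suppose that she chooses $s'\in A$ at $c'$. Then $s'\ne s$, because her score at $s$ is $c_s<c'_s$. She clears $s'$ at $c$, where her choice is $s$, so she ranks $s'$ below $s$. Hence $\nx(s)$ is a school. It differs from $s'$, so she prefers it to $s'$. Since $\nx(s)\notin A$, she still clears it at $c'$. This contradicts her choice of $s'$.
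\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:forest}]
\emph{Existence.} Among the finitely many stable matchings of $(X,k)$, take one whose canonical vector $c$ has the largest coordinate sum. Each full school has a marginal student in $X$, and the full schools are exactly those with $c_s>0$. So $c$ is a fitting forest vector unless the arrows contain a cycle.

Suppose that they do. At each school $s$ of the cycle, raise the cutoff by so little that only $m_s$ stops clearing $s$. The marginal students are distinct, so each such $m_s$ still clears $\nx(s)$ and now chooses it. No other choice changes. Every school of the cycle loses one student and gains one, so the new vector is clearing and the same schools are full. The resulting stable matching has a canonical vector with a larger sum, a contradiction.

\emph{Uniqueness and monotonicity.} Let $c$ be a forest vector that fits $(X,k)$. Let $c'$ be clearing for $(X,k')$, where $k'\ge k$, and put $A=\{s:c'_s>c_s\}$. Every school of $A$ has $c'_s>0$, so $k'(A)\ge k(A)$ students of $X$ choose in $A$ at $c'$. Lemma~\ref{lem:compare}(b) forces $A=\varnothing$, that is, $c'\le c$. Since $c$ is itself clearing for $(X,k)$, it is the largest clearing vector, and hence it is unique. Taking $c'=C(X,k')$ gives the last claim.
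\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:law}]
By Lemma~\ref{lem:forest}, both random vectors take values in the finite set of forest vectors. Fix one such vector $c$. Let $U_s$ be the set of students of $U$ who choose $s$ at $c$, and put $n_s=|U_s|$. The sets $U_s$ are disjoint.

We have $C(X,k)=c$ exactly when $c$ fits $(X,k)$. This imposes one condition on each set $X\cap U_s$, and these sets are independent.
\begin{itemize}
\item If $c_s>0$, then $X$ must contain $m_s$ and exactly $k_s-1$ of the other $n_s-1$ members of $U_s$. This has probability $\binom{n_s-1}{k_s-1}p^{k_s}\delta^{\,n_s-k_s}=\Pr(\Gamma_s=n_s)$.
\item If $c_s=0$, then $X$ must contain fewer than $k_s$ of the $n_s$ members of $U_s$. This has probability $\Pr(\Gamma_s>n_s)$.
\end{itemize}
Therefore
\[
 \Pr\{C(X,k)=c\}=\prod_{s:\,c_s>0}\Pr(\Gamma_s=n_s)\prod_{s:\,c_s=0}\Pr(\Gamma_s>n_s).
\]
The right-hand side is the probability that $c$ fits $(U,\Gamma)$. By Lemma~\ref{lem:forest}, this is $\Pr\{C(U,\Gamma)=c\}$.
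\qed
\end{proof}

\section{Missing Proofs of Section~\ref{sec:core}}\label{app:b}

\subsection{Counting stable partners}

\begin{proof}[Lemma~\ref{lem:seat}]
Let $c$ be a clearing vector for $(X,k)$ at which $i$ chooses $s$, and put $c'=C(X,k+e_s)$. Suppose that $s$ belongs to $A=\{s':c'_{s'}>c_{s'}\}$. All schools of $A$ are full at $c'$, so $k(A)+1$ students of $X$ choose in $A$ at $c'$. By Lemma~\ref{lem:compare}(a) they also choose in $A$ at $c$, which exceeds the capacity. Hence $c'_s\le c_s$, and $i$ clears $s$ at $c'$.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:upper}]
Let $\rho(c)$ be the position of $\ch_i(c)$ on the list of $i$, with $\rho(c)=L+1$ if she clears no school. This is a nondecreasing function of $c$, and it is defined whether or not $i$ participates. We claim that for every $X$,
\begin{equation}\label{eq:pointwise}
 R_i\le\sum_{r=1}^L\Bigl(\one\{\rho(C(X,k+e_{s_r}))\le r\}-\one\{\rho(C(X,k))\le r\}\Bigr).
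\end{equation}
Every term is nonnegative by Lemma~\ref{lem:forest}. Suppose that $i\in X$ and that $s_r$ is a stable partner other than her worst. Then $\rho(C(X,k))>r$, while Lemma~\ref{lem:seat} gives $\rho(C(X,k+e_{s_r}))\le r$. So the $r$-th term equals one. This proves~\eqref{eq:pointwise}.

The mass function $g_{j+1}$ is supported within the support of $g_j$, and for $n\ge j$,
\[
 \frac{g_{j+1}(n)}{g_j(n)}=\frac{(n-j)p}{j\delta}=1+\frac{pn-j}{\delta j}.
\]
Put $\tau=\rho(C(U,\Gamma))$. Applying Theorem~\ref{thm:law} to the capacities $k$ and $k+e_{s_r}$ gives
\begin{align*}
 \Pr\{\rho(C(X,k))\le r\}&=\Pr(\tau\le r),\\
 \Pr\{\rho(C(X,k+e_{s_r}))\le r\}&=\E\bigl[(1+\eta_{s_r})\one\{\tau\le r\}\bigr].
\end{align*}
Let $M_j=\sum_{r>L-j}\eta_{s_r}$ for $0\le j\le L$, and let $M_j^*=\max_{h\le j}M_h$. Taking expectations in~\eqref{eq:pointwise}, we obtain
\[
 \E R_i\le\E\sum_{r=\tau}^L\eta_{s_r}\le\E M_L^*.
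\]

The $\eta_s$ are independent and centered, so $M$ is a martingale with $M_0=0$. It remains to use the inequality $\E M_L^*\le(\E M_L^2)^{1/2}$ of Dubins and Schwarz~\cite{ds}, whose short proof we recall. Whenever $M^*_j>M^*_{j-1}$ we have $M^*_j=M_j$. Hence
\[
 (M_L^*)^2\le2\sum_{j=1}^LM_j(M^*_j-M^*_{j-1})
 =2M_LM_L^*-2\sum_{j=1}^LM^*_{j-1}(M_j-M_{j-1}).
\]
The last sum has mean zero, so $\E(M_L^*-M_L)^2\le\E M_L^2$. Thus $\E M_L^*=\E(M^*_L-M_L)\le(\E M_L^2)^{1/2}$. By~\eqref{eq:eta}, $\E M_L^2=\sum_r1/(\delta k_{s_r})$.
\qed
\end{proof}

\begin{proof}[Corollary~\ref{cor:poisson}]
Draw a population $U$ of $\mathrm{Poisson}(2\lambda)$ students and apply dropouts with $\delta=1/2$. The participants have the required law. Conditioning on $U$ and using Theorem~\ref{thm:upper} gives $\E\sum_iR_i\le2\lambda\sqrt{2L/K}\le3\lambda\sqrt{L/K}$.
\qed
\end{proof}

\subsection{Matching lower bounds}

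\begin{proof}[Lemma~\ref{lem:ring}]
Lift the schools and the participating regular students periodically to $\mathbb R$. Fix $u\in[t,t']$ and put $b_0=-u$. For $1\le j\le L-1$, let $b_j$ be the position of the $(jK)$-th lifted student to the right of $b_0$. Extend by $b_{j+L}=b_j+L$. The sequence is increasing because $N=LK-Z>(L-1)K$.

Define periodic cutoffs by $c_j=j-b_j$, so that $c_0=u$. For $1\le j\le L-1$, the arc $(b_0,b_j]$ contains $jK$ students, and evenness gives $|b_j-b_0-j|\le a$. Hence $|c_j-u|\le a$, and all cutoffs lie in $[0,L-1]$.

A regular student at $x$ lists the integers $j$ with $0<j-x<L$, and she clears such a school exactly when $x\le b_j$. Take the $j$ with $b_{j-1}<x\le b_j$. Then
\[
 0\le c_j\le j-x<1+c_{j-1}\le L.
\]
Since $x$ is irrational, $j$ is on her list. She clears no earlier school, so she chooses $j$. Thus each of the schools $1,\dots,L-1$ receives $K$ regular students. School $0$ receives the remaining $K-Z$, together with $Z(u)=Z$ gate students. All schools are full, so the choices form a stable matching.

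Now let $u$ increase from $t$ to $t'$. The point $b_0$ passes $D$ students. At each passage all blocks shift by one student, so $L$ students each move to the next school on their lists. Nobody moves up her list, so every move gives a student a new stable partner. Hence $\sum_iR_i\ge LD$. A student who has just entered a block leaves it only after at least $K-Z$ further shifts. If $D\le K-Z$, the $LD$ moves are therefore made by distinct students.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:lower}]
Let $B$ be a sufficiently large absolute constant.

\emph{Few dropouts.} The \emph{cyclic market} has $L$ schools and $K$ students with each of the $L$ cyclic shifts of one list. A school scores a student higher the lower she ranks it, with ties broken arbitrarily. If nobody drops out, then for each $r$ it is stable to give everyone her $r$-th choice, so $R_i=L-1$ for all $i$. This event has probability $p^{LK}\ge4^{-\delta LK}$, because $\delta\le1/2$. This proves (a) when $\delta LK<B$. Using two schools, it also proves (b) when $\delta K<2B$.

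\emph{Two estimates.} In the remaining cases we use the ring market with $\delta LK\ge B$. The count $N$ is binomial, with mean in $(LK-1,LK]$ and variance $V\in[\delta LK/2,\delta LK]$. By Stirling's formula there is an absolute constant $c_1>0$ such that
\begin{equation}\label{eq:local}
 \Pr(N=j)\ge\frac{c_1}{\sqrt{\delta LK}}\qquad\text{for all integers $j$ with }|j-\E N|\le\sqrt V.
\end{equation}

The expected number of participating regular students in an arc of length $y$ is within $2$ of $Ky$. List the centered participation indicators in order around the circle. The sum over any arc is a signed sum of at most three of their partial sums. So if $aK\ge4$, participation is $a$-even whenever all partial sums are at most $aK/6$ in absolute value. Kolmogorov's inequality then gives
\begin{equation}\label{eq:even}
 \Pr(\text{participation is not $a$-even})\le\frac{36V}{(aK)^2}\le\frac{36\,\delta L}{a^2K}.
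\end{equation}

\emph{Part (a) for $\delta LK\ge B$.} Use the ring market without a gate, and take $a=t=L/8$ and $t'=7L/8-1$. The bound in~\eqref{eq:even} is at most $2304/(\delta LK)$. For large $B$, it follows from~\eqref{eq:local} that with probability at least $c_1/(2\sqrt{\delta LK})$ we have $N=LK$ and participation is $a$-even.

On this event $D\ge K(t'-t-a)\ge LK/8$, since $L\ge2$. Lemma~\ref{lem:ring} gives $\sum_iR_i\ge L^2K/8$. As $|U|\le2LK$,
\[
 \sum_i\E R_i\ge\frac{L|U|}{16}\cdot\frac{c_1}{2\sqrt{\delta LK}}=\frac{c_1}{32}\,\sigma|U|.
\]

\emph{Part (b) for $\delta K\ge2B$.} Replace $L$ by $\min\{L,\lfloor\delta K/B\rfloor\}$, which is at least $2$. This changes $\min\{1,\sigma\}$ by at most a constant factor, so we may assume that $\sigma^2\le1/B$.

Use the gated ring market with $a=1/8$, and let $Z_0$ be the number of participating gate students. It is independent of $N$, and $\E(1+Z_0)=1+p(L-2)\ge L/2$. We have $L\le\sqrt V$ for large $B$, so~\eqref{eq:local} yields
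\[
 \Pr(LK-Z_0\le N\le LK)\ge\frac L2\cdot\frac{c_1}{\sqrt{\delta LK}}=\frac{c_1\sigma}2.
\]
The bound in~\eqref{eq:even} is at most $2304\sigma^2$, which is at most $c_1\sigma/4$ for large $B$. So with probability at least $c_1\sigma/4$, participation is $a$-even and $LK-Z_0\le N\le LK$.

As $h$ runs through $0,\dots,L-2$, the count $Z(h+1/4)$ decreases from $Z_0$ to $0$ in steps of at most one. On the event above, some $h$ therefore satisfies $N+Z(h+1/4)=LK$. Take $t=h+1/4$ and $t'=h+3/4$. Then $Z(t)=Z(t')=Z\le L\le3K/8$, and evenness gives $3K/8\le D\le5K/8\le K-Z$. By Lemma~\ref{lem:ring}, at least $3LK/8$ students have $R_i\ge1$. Since $|U|\le3LK$, we conclude that $\sum_i\Pr(R_i\ge1)\ge c_1\sigma|U|/32$.
\qed
\end{proof}

\subsection{Long lists}

\begin{proof}[Lemma~\ref{lem:out}]
(a) Let $c$ be clearing for $(Y\cup\{i\},k)$ with $\ch_i(c)=s$, and put $c'=C(Y,k)$. If $i$ does not clear $s$ at $c'$, then $s$ belongs to $A=\{s':c'_{s'}>c_{s'}\}$. At $c'$, exactly $k(A)$ students of $Y$ choose in $A$. By Lemma~\ref{lem:compare}(a) they also do so at $c$. Together with $i$, they exceed the capacity of $A$.

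(b) The forest vector $C(Y,k-e_s)$ fits $(Y,k-e_s)$. Adding $i$ raises the count at $s$ by one and changes no other count, so the same vector fits $(Y\cup\{i\},k)$. By Lemma~\ref{lem:forest} it equals $C(Y\cup\{i\},k)$, at which $i$ chooses her worst stable partner.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:utility}]
Put $\kappa=\delta K$ and $\ell=\log(L+1)$. We may assume that $L\ge1$ and $\kappa\ge64\ell$, since otherwise the claim is trivial. In particular, $K\ge2$. Below, $s$ ranges over the list of $i$.

Let $Y=X\setminus\{i\}$, which is independent of the event $i\in X$. By Lemma~\ref{lem:out}, on that event
\[
 v(\mathrm{best})\le v\bigl(\ch_i(C(Y,k))\bigr),\qquad
 v(\mathrm{worst})\ge\sum_sv(s)\one\{\ch_i(C(Y,k-e_s))=s\}.
\]
The second inequality uses that, by part (b), at most one indicator is nonzero.

Apply Theorem~\ref{thm:law} to the population $U\setminus\{i\}$. Write $J=\ch_i(C(U\setminus\{i\},\Gamma))$ and
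\[
 w_s=\frac{g_{k_s-1}(\Gamma_s)}{g_{k_s}(\Gamma_s)}=\frac{(k_s-1)\delta}{p(\Gamma_s-k_s+1)}.
\]
Then $\Pr\{\ch_i(C(Y,k))=s\}=\Pr(J=s)$, and
\[
 \Pr\{\ch_i(C(Y,k-e_s))=s\}\ge\E[w_s\one\{J=s\}].
\]
This is an inequality because we omit the value $k_s-1$, at which $g_{k_s}$ vanishes. The expected gap is therefore at most
\[
 \sum_sv(s)\,\E[(1-w_s)\one\{J=s\}]\le\E\max_s\,(1-w_s)_+.
\]
Using $1-w\le1/w-1$ and $k_s\le2(k_s-1)$, we get
\[
 1-w_s\le\frac{p\Gamma_s-k_s+1}{\delta(k_s-1)}\le2(\eta_s)_++\frac2\kappa.
\]

It remains to bound $\E\max_s(\eta_s)_+$. Let $G$ have mass function $g_1$, and let $0\le\theta\le1/4$. Then
\[
 \E e^{\theta(pG-1)}=\frac{e^{-\theta\delta}}{1-y},\qquad
 y=\frac{\delta(e^{\theta p}-1)}p\le\delta(\theta+\theta^2)\le\frac5{16}.
\]
Since $-\log(1-y)\le y+y^2$ in this range, the expectation is at most $e^{3\delta\theta^2}$. The variable $\Gamma_s$ is a sum of $k_s$ independent copies of $G$. Hence $\E e^{t\eta_s}\le e^{3t^2/\kappa}$ for $0\le t\le\kappa/4$. Take $t=\sqrt{\kappa\ell}/2$, which lies in this range. Jensen's inequality gives
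\[
 \E\max_s\,(\eta_s)_+\le\frac1t\log\bigl(1+Le^{3t^2/\kappa}\bigr)
 \le\frac\ell t+\frac{3t}\kappa=\frac72\sqrt{\frac\ell\kappa}.
\]
Finally, $\kappa\ge64\ell$ and $\ell\ge\log2$ imply $2/\kappa\le\sqrt{\ell/\kappa}$. The expected gap is thus at most $8\sqrt{\ell/\kappa}$.
\qed
\end{proof}

\end{document}
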